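\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\YD}[1]{{}_{#1}^{#1}\mathcal{YD}}

\begin{document}

\title[Partial dualization and Yetter-Drinfel'd modules]{Partial dualization preserves Yetter-Drinfel'd modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Barvels, Lentner and Schweigert, a Hopf algebra in a braided category and its partial dualization have braided equivalent categories of Yetter-Drinfel'd modules. We give a short proof, in the same generality and for the same functor. It rests on one lemma, which identifies Yetter-Drinfel'd modules with half-braidings. No right or mixed Yetter-Drinfel'd modules occur. The bosonization theorem, an input of the original proof, follows from the same lemma.
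\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary}

\subsection{Introduction}

A non-degenerate Hopf pairing between Hopf algebras $A$ and $B$ converts comodules over one of them into modules over the other. A Yetter-Drinfel'd module carries both an action and a coaction, so one expects $A$ and $B$ to have the same Yetter-Drinfel'd modules. In a braided category $\cC$ this requires care, because the pairing reverses the order of tensor factors.

Barvels, Lentner and Schweigert \cite{BLS15} constructed a braided equivalence $\Omega:\YD{A}(\cC)\to\YD{B}(\cC)$ and used it to dualize one factor of a Radford biproduct. The \emph{partial dualization} of $H\cong K\rtimes A$ is $r_\cA(H)=\Omega(K)\rtimes B$; reflections of Nichols algebras are the motivating instance. Their main result \cite[Theorem 4.4]{BLS15} is that $\Omega$ induces a braided equivalence
\[
\YD{H}(\cC)\cong\YD{r_\cA(H)}(\cC).
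\]
In their proof, $\Omega$ is a composite of seven functors. These pass through right and mixed Yetter-Drinfel'd modules, and through opposite and co-opposite Hopf algebras in the category with the inverse braiding. The result is then combined with Bespalov's bosonization theorem.

The present proof describes the source and the target of $\Omega$ in two different ways. A Yetter-Drinfel'd module over $A$ is an $A$-\emph{comodule} $X$ with a half-braiding $\tau_U:U\ot X\to X\ot U$. A Yetter-Drinfel'd module over $B$ is a $B$-\emph{module} $X$ with a half-braiding $\sigma_U:X\ot U\to U\ot X$. The two half-braidings run in opposite directions, and this compensates for the reversal caused by the pairing. The functor $\Omega$ becomes conjugation with the braiding of $\cC$:
\[
\sigma_U=c_{X,U}\,\tau_U\,c_{U,X}^{-1}.
\]
Sides never have to be changed. The coaction on $\Omega X$ is read off at the end, and neither its coassociativity nor the Yetter-Drinfel'd condition has to be checked.

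The ingredients are known; our contribution is the way they are combined. The description by half-braidings is due to Bespalov \cite[Proposition 3.6.1]{B97}; see \cite{L15,L20} for relative centers of modules and of comodules. For a Hopf algebra in the center of a monoidal category it appears in \cite[Proposition 2.13]{BV13}. We prove the version we need. The closest precursor of our argument is the work of Heckenberger and Schneider \cite{HS13} on bosonizations over a field. They also transport centers along a monoidal isomorphism. They then show separately that the relevant subcategories correspond, and finally change sides \cite[Theorems 5.5, 6.5, 7.1]{HS13}.

Later treatments include \cite[Theorem 12.3.2]{HS20} and the graded version in \cite{BLi26}. The latter tests the Yetter-Drinfel'd condition by linearity and colinearity of the braiding, and uses co-opposite Hopf algebras. K.~Li has extended the theorem to finite-dimensional quasi-Hopf algebras by categorical Morita theory \cite{KLi23}, and to generalized smash biproducts by direct graphical calculation \cite{KLi26}. These extensions, and the infinite-dimensional graded case, are not treated here.

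\subsection{An example}

The mechanism is visible for a finite group $Q$. Comodules over the group algebra and modules over the function algebra are both $Q$-graded vector spaces. The pairing identifies them by inverting degrees, and inversion reverses products. A Yetter-Drinfel'd module $X$ over the group algebra has the half-braiding $u\ot x\mapsto g.x\ot u$, where $g$ is the degree of $u$. Read in mirror image, this is a half-braiding on modules over the function algebra. Details are in Section \ref{sec:example}.

\subsection{Structure of the article and summary of results}

Section \ref{sec:prelim} fixes conventions and shows that a Hopf pairing identifies $A$-comodules with $B$-modules, reversing the tensor product. Section \ref{sec:YD} proves the description by half-braidings (Lemma \ref{lem:key}) and draws two conclusions:
\begin{enumerate}
\item Half-braidings can be restricted in stages. This gives the bosonization theorem $\YD{K\rtimes A}(\cC)\cong\YD{K}(\YD{A}(\cC))$ (Theorem \ref{thm:boson}).
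\item Half-braidings can be conjugated with $c$. This gives $\Omega$ (Theorem \ref{thm:Omega}).
\end{enumerate}
In Section \ref{sec:main} these are combined into the main result, Theorem \ref{thm:main}.

Beyond textbook facts on centers and Hopf algebras, we quote only what is needed to \emph{state} the theorem: Yetter-Drinfel'd modules form a braided category, the biproduct is a Hopf algebra, and a projection gives a biproduct decomposition.

\section{Preliminaries}\label{sec:prelim}

Monoidal categories are taken to be strict, and $\cC$ is a braided category with braiding $c$. Composition is written as juxtaposition, and an object also denotes its identity morphism. All modules and comodules are left ones. The antipode $S$ of a Hopf algebra is assumed invertible. It preserves unit and counit, and satisfies $S\mu=\mu c(S\ot S)$ and $\Delta S=c(S\ot S)\Delta$.

Write $s_i$ for the braiding of the factors $i$ and $i+1$ of a tensor product, and $s_i^{-1}$ for the inverse braiding. For a morphism $e:U\ot V\to\unit$, write $e_i$ for $e$ applied to these two factors. Naturality of $c$ gives the sliding rule
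\begin{equation}\label{eq:slide}
e_i\,s_{i+1}^{\pm1}=e_{i+1}\,s_i^{\mp1}.
\end{equation}
The braid relation gives two expressions for the \emph{half twist}:
\begin{equation}\label{eq:twist}
t_{U,V,W}:=(W\ot c_{U,V})\,c_{U\ot V,W}=(c_{V,W}\ot U)\,c_{U,V\ot W}.
\end{equation}

\subsection{Centers}

Let $\cM$ be a monoidal category. A \emph{left half-braiding} on $X\in\cM$ is a natural family $\sigma_V:X\ot V\to V\ot X$ with $\sigma_\unit=X$ which is \emph{multiplicative}:
\[
\sigma_{V\ot W}=(V\ot\sigma_W)(\sigma_V\ot W).
\]
We do not require it to be invertible. The pairs $(X,\sigma)$, with the morphisms commuting with the half-braidings, form the \emph{center} $\cZ(\cM)$. It is monoidal, with
\[
\sigma^{X\ot Y}_V=(\sigma^X_V\ot Y)(X\ot\sigma^Y_V).
\]
The morphisms $\sigma^X_Y:X\ot Y\to Y\ot X$ form a prebraiding, that is, they have all properties of a braiding except possibly invertibility.

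Reversing all arrows gives the \emph{right center} $\cZ^r(\cM)$. Its objects carry families $\tau_U:U\ot X\to X\ot U$, and the two formulas become
\begin{equation}\label{eq:right}
\tau_{U\ot V}=(\tau_U\ot V)(U\ot\tau_V),\qquad
\tau^{X\ot Y}_U=(X\ot\tau^Y_U)(\tau^X_U\ot Y).
\end{equation}

\subsection{Modules over a Hopf algebra in the center}\label{sec:setting}

Let $\cD\subset\cZ(\cM)$ be a full monoidal subcategory on which the prebraiding is invertible, so that $\cD$ is braided. Write $c_{X,P}$ for the half-braiding of $X\in\cD$ with $P\in\cM$. It is natural and multiplicative in both variables. The basic case is $\cD=\cM=\cC$, where each object carries the half-braiding given by $c$.

For a Hopf algebra $K$ in $\cD$, the $K$-modules in $\cM$ form a monoidal category ${}_K\cM$, with the usual action
\begin{equation}\label{eq:diag}
\rho_{V\ot W}=(\rho_V\ot\rho_W)(K\ot c_{K,V}\ot W)(\Delta\ot V\ot W).
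\end{equation}
The textbook verification applies, since it only moves copies of $K$ across other objects. We regard $P\in\cM$ as a \emph{trivial} module via $\eps$. Then
\begin{equation}\label{eq:triv}
\rho_{V\ot P}=\rho_V\ot P,\qquad \rho_{P\ot V}=(P\ot\rho_V)(c_{K,P}\ot V).
\end{equation}

\begin{definition}\label{def:rel}
Restricting half-braidings to trivial modules, and forgetting the action, defines a functor $\cZ({}_K\cM)\to\cZ(\cM)$. The \emph{relative center} $\cZ_\cD({}_K\cM)$ is the full subcategory of objects that are mapped into $\cD$.
\end{definition}

Dually, for a Hopf algebra $A$ in $\cC$, the $A$-comodules form a monoidal category ${}^A\cC$, with
\[
\delta_{U\ot V}=(\mu\ot U\ot V)(A\ot c_{U,A}\ot V)(\delta_U\ot\delta_V).
\]
We let $\cZ^r_\cC({}^A\cC)\subset\cZ^r({}^A\cC)$ be the full subcategory of those $(X,\tau)$ with $\tau_P=c_{P,X}$ for all trivial comodules $P$.

\subsection{Hopf pairings}

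Let $A,B$ be Hopf algebras in $\cC$. For $\omega:A\ot B\to\unit$ put $\omega^{(2)}:=\omega(A\ot\omega\ot B)$. One calls $\omega$ a \emph{Hopf pairing} if
\begin{align*}
\omega(\mu_A\ot B)&=\omega^{(2)}(A\ot A\ot\Delta_B), & \omega(\eta_A\ot B)&=\eps_B,\\
\omega(A\ot\mu_B)&=\omega^{(2)}(\Delta_A\ot B\ot B), & \omega(A\ot\eta_B)&=\eps_A.
\end{align*}
It is \emph{non-degenerate} if there is a copairing $\omega':\unit\to B\ot A$ with $(\omega\ot A)(A\ot\omega')=A$ and $(B\ot\omega)(\omega'\ot B)=B$. We fix such a pairing.

We need the pairing with its arguments interchanged. The following fact is well known, and is stated in \cite[Section 2.3]{BLS15}.

\begin{lemma}\label{lem:flip}
The morphism $\varpi:=\omega\,c_{A,B}^{-1}(S_B^{-2}\ot A):B\ot A\to\unit$ is a non-degenerate Hopf pairing, with copairing $\varpi':=c_{B,A}(S_B^2\ot A)\,\omega'$.
\end{lemma}

\begin{proof}
Put $p:=\omega c_{A,B}^{-1}$ and $T:=S_B^{-2}$. By \eqref{eq:slide} and naturality,
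\begin{align*}
p_1s_2(B\ot\omega')&=\omega_2s_2^{-1}s_1^{-1}(B\ot\omega')=\omega_2(\omega'\ot B)=B,\\
p_2s_1(\omega'\ot A)&=\omega_1s_1^{-1}s_2^{-1}(\omega'\ot A)=\omega_1(A\ot\omega')=A.
\end{align*}
So $c_{B,A}\omega'$ is a copairing for $p$, and hence $\varpi'$ is one for $\varpi$. Next, \eqref{eq:slide} and the braid relation give
\begin{align*}
\omega^{(2)}c^{-1}_{A\ot A,B\ot B}
&=\omega\,p_2s_3^{-1}s_1^{-1}s_2^{-1}
=(p\ot p)\,s_1s_2s_1^{-1}s_2^{-1}\\
&=(p\ot p)\,s_2^{-1}s_1=p^{(2)}s_1^2.
\end{align*}
We have $T\mu_B=\mu_Bc^{-2}(T\ot T)$ and $\Delta_BT=c^{-2}(T\ot T)\Delta_B$. The axioms for $\omega$ therefore yield
\begin{align*}
\varpi(\mu_B\ot A)&=p^{(2)}s_1^2\bigl(c^{-2}(T\ot T)\ot\Delta_A\bigr)=\varpi^{(2)}(B\ot B\ot\Delta_A),\\
\varpi(B\ot\mu_A)&=p^{(2)}s_1^2(\Delta_BT\ot A\ot A)=\varpi^{(2)}(\Delta_B\ot A\ot A).
\end{align*}
The unit axioms hold because $T$ preserves unit and counit.
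\end{proof}

\begin{lemma}\label{lem:F}
The rule $\rho_{FU}:=(\varpi\ot U)(B\ot\delta_U)$ defines an isomorphism of categories $F:{}^A\cC\to{}_B\cC$. It is the identity on underlying objects and morphisms, and trivial comodules correspond to trivial modules. For all comodules $U,V$, the braiding is a $B$-linear isomorphism
\[
c_{U,V}:F(U\ot V)\longrightarrow FV\ot FU.
\]
\end{lemma}

\begin{proof}
The rule is a natural bijection between morphisms $\delta:U\to A\ot U$ and morphisms $\rho:B\ot U\to U$, with inverse $\delta=(A\ot\rho)(\varpi'\ot U)$. It matches the counit axiom with the unit axiom, and $\eta_A\ot U$ with $\eps_B\ot U$. The analogous bijection for $\varpi^{(2)}$ sends $(A\ot\delta)\delta$ to $\rho(B\ot\rho)$, and $(\Delta_A\ot U)\delta$ to $\rho(\mu_B\ot U)$. Thus $F$ is an isomorphism.

The axiom for $\varpi(B\ot\mu_A)$, followed by \eqref{eq:slide}, gives
\begin{align*}
\rho_{F(U\ot V)}
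&=(\varpi\ot U\ot V)(B\ot c_{U,A}\ot V)(B\ot\rho_{FU}\ot\delta_V)(\Delta_B\ot U\ot V)\\
&=(U\ot\rho_{FV})(c_{U,B}^{-1}\ot V)(B\ot\rho_{FU}\ot V)(\Delta_B\ot U\ot V).
\end{align*}
On composing with $c_{U,V}$, the crossing of $U$ and $B$ cancels:
\begin{align*}
c_{U,V}\,\rho_{F(U\ot V)}
&=(\rho_{FV}\ot U)\bigl(B\ot c_{U,V}(\rho_{FU}\ot V)\bigr)(\Delta_B\ot U\ot V)\\
&=\rho_{FV\ot FU}\,(B\ot c_{U,V}).\qedhere
\end{align*}
\end{proof}

\section{Yetter-Drinfel'd modules and half-braidings}\label{sec:YD}

\subsection{The Yetter-Drinfel'd condition}

\begin{definition}
Let $K$ be a Hopf algebra in a braided category $\cD$. A \emph{Yetter-Drinfel'd module} is an object $X\in\cD$ with an action $\rho$ and a coaction $\delta$ of $K$ such that
\begin{multline}\label{eq:YD}
(\mu\ot\rho)(K\ot c_{K,K}\ot X)(\Delta\ot\delta)\\
=(\mu\ot X)(K\ot c_{X,K})(\delta\rho\ot K)(K\ot c_{K,X})(\Delta\ot X).
\end{multline}
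\end{definition}

With the linear and colinear morphisms and the diagonal action and coaction, these objects form a braided category $\YD{K}(\cD)$ \cite{B95,B97}. Its braiding is
\[
b_{X,Y}=(\rho_Y\ot X)(K\ot c_{X,Y})(\delta_X\ot Y).
\]

Now let $\cD\subset\cZ(\cM)$ be as in Section \ref{sec:setting}. For $X\in\cD$, a morphism $f:Y\to K\ot X$ in $\cM$, and $V\in{}_K\cM$, put
\[
[f]_V:=(\rho_V\ot X)(K\ot c_{X,V})(f\ot V):\;Y\ot V\to V\ot X.
\]
This is natural in $V$. For a second such morphism $g:Y'\to K\ot X'$, put
\[
f*g:=(\mu\ot X\ot X')(K\ot c_{X,K}\ot X')(f\ot g).
\]
We use three rules, where $u$ is a morphism in $\cD$ and $v$ is one in $\cM$:
\begin{align}
[f]_K\,(Y\ot\eta)&=f,\label{R1}\\
[(K\ot u)fv]_V&=(V\ot u)\,[f]_V\,(v\ot V),\label{R2}\\
[f*g]_V&=([f]_V\ot X')(Y\ot[g]_V).\label{R3}
\end{align}
In the first rule $K$ is the regular module; it shows that $[f]$ determines $f$. The second is naturality of $c_{X,V}$ in $X$. For the third, move the action $\rho_V$ occurring in $[g]_V$ through $c_{X,V}$ and use its associativity.

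In this notation
\begin{gather*}
\rho_V=[\id_K]_V,\qquad \rho_{V\ot W}=(V\ot\rho_W)([\Delta]_V\ot W),\\
\delta_{X\ot Y}=\delta_X*\delta_Y,\qquad b_{X,Y}=[\delta_X]_Y,
\end{gather*}
and condition \eqref{eq:YD} reads
\begin{equation}\label{eq:YD2}
(K\ot\rho)(\Delta*\delta)=(\delta*\id_K)\,[\Delta]_X.
\end{equation}

\begin{lemma}\label{lem:key}
The assignment $(X,\rho,\delta)\mapsto(X,\rho,[\delta])$ is a strict monoidal isomorphism of categories
\[
\YD{K}(\cD)\cong\cZ_\cD({}_K\cM),
\]
and it takes $b$ to the prebraiding of the center.
\end{lemma}

\begin{proof}
Let $(X,\rho,\sigma)$ be an object of the relative center. Thus $X\in\cD$, and $\sigma_P=c_{X,P}$ for trivial $P$. For a module $V$, let $V_0$ be the trivial module on the same object. Then $\rho_V:K\ot V_0\to V$ is $K$-linear, so
\[
\sigma_V(X\ot\rho_V)=(\rho_V\ot X)(K\ot c_{X,V})(\sigma_K\ot V).
\]
Composing with $X\ot\eta\ot V$ gives $\sigma=[\delta]$ for $\delta:=\sigma_K(X\ot\eta)$. By \eqref{R1}, this $\delta$ is unique.

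So fix $X\in\cD$, an action $\rho$ on $X$ in $\cM$, and a morphism $\delta:X\to K\ot X$ in $\cM$. For bijectivity on objects, we must show that the following are equivalent:
\begin{itemize}
\item[(I)] $[\delta]$ is a half-braiding on $(X,\rho)\in{}_K\cM$ that extends $c_{X,-}$.
\item[(II)] $(X,\rho,\delta)$ is a Yetter-Drinfel'd module in $\cD$.
\end{itemize}

(a) For trivial $P$ we have $[\delta]_P=c_{X,P}((\eps\ot X)\delta\ot P)$. Hence $[\delta]$ extends $c_{X,-}$ if and only if $\delta$ is counital. Assume this from now on.

(b) Suppose (I) holds. Consider linearity of $[\delta]_P$, and multiplicativity for $P\ot K$ composed with $X\ot P\ot\eta$. By \eqref{eq:triv}, these two conditions read
\[
c_{X,P}(\rho\ot P)=(P\ot\rho)\,c_{K\ot X,P},\qquad
c_{K\ot X,P}(\delta\ot P)=(P\ot\delta)\,c_{X,P}.
\]
Since $\cD$ is full, $\rho$ and $\delta$ are morphisms in $\cD$. This is also part of (II), so we may assume it as well.

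(c) For $g:X\to K\ot(K\ot X)$ put $[g]_{V,W}:=(V\ot[\id_{K\ot X}]_W)([g]_V\ot W)$. This family determines $g$, because $[g]_{K,K}(X\ot\eta\ot\eta)=g$. By \eqref{eq:diag} and by \eqref{R2}, respectively,
\begin{align*}
[\delta]_{V\ot W}&=[(\Delta\ot X)\delta]_{V,W},\\
(V\ot[\delta]_W)([\delta]_V\ot W)&=[(K\ot\delta)\delta]_{V,W}.
\end{align*}
Hence $[\delta]$ is multiplicative if and only if $\delta$ is coassociative.

(d) By \eqref{R3} and \eqref{R2},
\begin{align*}
\rho_{V\ot X}(K\ot[\delta]_V)
&=(V\ot\rho)\,[\Delta*\delta]_V
=\bigl[(K\ot\rho)(\Delta*\delta)\bigr]_V,\\
[\delta]_V\,\rho_{X\ot V}
&=[\delta*\id_K]_V\,([\Delta]_X\ot V)
=\bigl[(\delta*\id_K)[\Delta]_X\bigr]_V.
\end{align*}
Hence all $[\delta]_V$ are $K$-linear if and only if \eqref{eq:YD2} holds. This proves that (I) and (II) are equivalent.

If a $K$-linear morphism $u:X\to Y$ commutes with the half-braidings, then it lies in $\cD$, as one sees on trivial modules. For $u$ in $\cD$, commuting with the half-braidings means $[(K\ot u)\delta_X]=[\delta_Yu]$ by \eqref{R2}, and this is colinearity. So the morphisms agree. Tensor products agree by \eqref{R3}, units agree since $[\eta]_V=V$, and $b_{X,Y}=[\delta_X]_Y$ is the prebraiding.
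\end{proof}

\begin{corollary}\label{cor:dual}
For a Hopf algebra $A$ in $\cC$ there is a strict monoidal isomorphism $\YD{A}(\cC)\cong\cZ^r_\cC({}^A\cC)$. It equips the comodule $X$ with
\[
\tau^X_U=(\rho_X\ot U)(A\ot c_{U,X})(\delta_U\ot X).
\]
In particular, $\tau^X_Y=b_{Y,X}$ for Yetter-Drinfel'd modules $X,Y$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:key} with $\cD=\cM=\cC^{\rm op}$, whose braiding $X\ot Y\to Y\ot X$ is the morphism $c_{Y,X}$ of $\cC$. This reverses the order of composition and exchanges $\mu\leftrightarrow\Delta$, $\rho\leftrightarrow\delta$ and $c_{X,Y}\leftrightarrow c_{Y,X}$. Each side of \eqref{eq:YD} is unchanged, and $[\delta_X]_U$ becomes $\tau^X_U$.
\end{proof}

\subsection{Radford biproducts}

Let $A$ be a Hopf algebra in $\cC$ and $K$ a Hopf algebra in $\YD{A}(\cC)$. Denote the $A$-action and $A$-coaction on $K$ by $\rho_K$ and $\delta_K$. In this subsection, brackets refer to the Hopf algebra $A$ in $\cC$.

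\begin{definition}
The \emph{Radford biproduct} $K\rtimes A$ is the object $K\ot A$ with unit $\eta_K\ot\eta_A$, counit $\eps_K\ot\eps_A$, and
\[
\mu=(\mu_K\ot\mu_A)(K\ot[\Delta_A]_K\ot A),\qquad
\Delta=(K\ot[\delta_K]_A\ot A)(\Delta_K\ot\Delta_A).
\]
\end{definition}

It is a Hopf algebra in $\cC$ \cite{R85,M94,B97}. By Lemma \ref{lem:key}, we may identify $\YD{A}(\cC)$ with the full subcategory $\cZ_\cC({}_A\cC)$ of $\cZ({}_A\cC)$. So the monoidal category ${}_K({}_A\cC)$ is defined. The next lemma is the familiar description of modules over a biproduct \cite{M94}.

\begin{lemma}\label{lem:modules}
Restriction of the action to $K$ and to $A$ is a strict monoidal isomorphism ${}_{K\rtimes A}\,\cC\cong{}_K({}_A\cC)$. The trivial $K\rtimes A$-modules are those on which both $K$ and $A$ act trivially.
\end{lemma}

\begin{proof}
The morphisms $\iota_K=K\ot\eta_A$ and $\iota_A=\eta_K\ot A$ are algebra morphisms, with $\mu(\iota_K\ot\iota_A)=\id$ and $\mu(\iota_A\ot\iota_K)=[\Delta_A]_K$. So an action of $K\rtimes A$ on $V$ has the form $\lambda(K\ot\rho)$, for unique actions $\lambda$ of $K$ and $\rho$ of $A$. Such a composite is associative exactly if
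\[
\rho(A\ot\lambda)=\lambda(K\ot\rho)([\Delta_A]_K\ot V).
\]
The right side is $\lambda\,\rho_{K\ot V}$, so this says that $\lambda$ is $A$-linear. The claims on morphisms and on trivial modules follow.

Since $\Delta\iota_A=(\iota_A\ot\iota_A)\Delta_A$, the $A$-action on $V\ot W$ is the diagonal one. Since $\Delta\iota_K=(K\ot A\ot\iota_K)(K\ot\delta_K)\Delta_K$, the $K$-action on $V\ot W$ is
\[
(\lambda_V\ot\lambda_W)(K\ot[\delta_K]_V\ot W)(\Delta_K\ot V\ot W).
\]
This is \eqref{eq:diag} for the half-braiding $[\delta_K]$ of $K$.
\end{proof}

\begin{theorem}[Bespalov {\cite[Proposition 4.2.3]{B95}}]\label{thm:boson}
There is an isomorphism of braided categories $\YD{K\rtimes A}(\cC)\cong\YD{K}(\YD{A}(\cC))$.
\end{theorem}

\begin{proof}
Put $\cM={}_A\cC$ and $\cD=\cZ_\cC(\cM)$. By Lemma \ref{lem:modules}, restriction to trivial $K\rtimes A$-modules is the composite
\[
\cZ({}_{K\rtimes A}\,\cC)=\cZ({}_K\cM)\longrightarrow\cZ(\cM)\longrightarrow\cZ(\cC).
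\]
The preimage of $\cC$ under the second arrow is $\cD$. Hence $\cZ_\cC({}_{K\rtimes A}\,\cC)=\cZ_\cD({}_K\cM)$. Apply Lemma \ref{lem:key} to both sides.
\end{proof}

\subsection{The equivalence induced by a Hopf pairing}

\begin{theorem}\label{thm:Omega}
Let $\omega:A\ot B\to\unit$ be a non-degenerate Hopf pairing. There is an isomorphism of braided categories
\[
\Omega:\YD{A}(\cC)\longrightarrow\YD{B}(\cC)
\]
which is the identity on underlying objects and morphisms. Its action, coaction and monoidal structure $\Omega_2(X,Y):\Omega X\ot\Omega Y\to\Omega(X\ot Y)$ are
\begin{align*}
\rho_{\Omega X}&=(\varpi\ot X)(B\ot\delta_X),\\
\delta_{\Omega X}&=c_{X,B}\,c_{B,X}\,(S_B^2\ot\rho_X)(\omega'\ot X),\\
\Omega_2(X,Y)&=b_{Y,X}\,c_{Y,X}^{-1}.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:F}, the pair $(F,c)$ is a monoidal isomorphism that reverses the tensor product. It therefore turns the right center into the left center. We spell this out.

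\emph{The functor.} For an $A$-comodule $X$, the formula
\begin{equation}\label{eq:conj}
\sigma_{FU}:=c_{X,U}\,\tau_U\,c_{U,X}^{-1}
\end{equation}
is a bijection between natural families of colinear morphisms $\tau_U:U\ot X\to X\ot U$ and natural families of linear morphisms $\sigma_{FU}:FX\ot FU\to FU\ot FX$. For trivial $P$, we have $\tau_P=c_{P,X}$ if and only if $\sigma_{FP}=c_{X,P}$. By naturality of $c$, a morphism commutes with the $\tau$'s if and only if it commutes with the $\sigma$'s.

By \eqref{eq:twist}, conjugation with the half twist takes $\tau_U\ot V$ to $V\ot\sigma_{FU}$, and $V\ot\tau_U$ to $\sigma_{FU}\ot V$. It therefore takes the first equation in \eqref{eq:right} to
\[
(c_{U,V}\ot X)\,\sigma_{F(U\ot V)}\,(X\ot c_{U,V}^{-1})=(V\ot\sigma_{FU})(\sigma_{FV}\ot U).
\]
As $c_{U,V}$ is $B$-linear, the left side is $\sigma_{FV\ot FU}$. So $\tau$ is multiplicative if and only if $\sigma$ is. With Corollary \ref{cor:dual} and Lemma \ref{lem:key}, we obtain an isomorphism of categories
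\[
\Omega:\;\YD{A}(\cC)\cong\cZ^r_\cC({}^A\cC)\cong\cZ_\cC({}_B\cC)\cong\YD{B}(\cC),
\qquad \Omega\unit=\unit.
\]

\emph{The monoidal structure.} In the same way, the half twist takes the second equation in \eqref{eq:right} to
\[
(U\ot c_{X,Y})\,\sigma^{\Omega(X\ot Y)}_{FU}\,(c_{X,Y}^{-1}\ot U)=\sigma^{\Omega Y\ot\Omega X}_{FU}.
\]
Thus $c_{X,Y}:\Omega(X\ot Y)\to\Omega Y\ot\Omega X$ is an isomorphism in $\YD{B}(\cC)$. Following \cite{JS93}, we restore the order of the factors with the braiding $b$ of $\YD{A}(\cC)$:
\[
\Omega_2(X,Y):\;\Omega X\ot\Omega Y\xrightarrow{\;c_{Y,X}^{-1}\;}\Omega(Y\ot X)\xrightarrow{\;b_{Y,X}\;}\Omega(X\ot Y).
\]
This is a natural isomorphism, and it is the identity if $X$ or $Y$ is $\unit$. Let $t^b$ be the half twist \eqref{eq:twist} formed with $b$. Moving the inverse braidings to the right by naturality, we find
\[
\Omega_2(X\ot Y,Z)(\Omega_2(X,Y)\ot Z)=t^b_{Z,Y,X}\,t_{Z,Y,X}^{-1}=\Omega_2(X,Y\ot Z)(X\ot\Omega_2(Y,Z)).
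\]
So $(\Omega,\Omega_2)$ is monoidal. Taking $U=Y$ in \eqref{eq:conj} gives $b_{\Omega X,\Omega Y}=c_{X,Y}\,b_{Y,X}\,c_{Y,X}^{-1}$. Hence
\[
\Omega_2(Y,X)\,b_{\Omega X,\Omega Y}=b_{X,Y}\,b_{Y,X}\,c_{Y,X}^{-1}=b_{X,Y}\,\Omega_2(X,Y),
\]
and $\Omega$ is braided.

\emph{The formulas.} The action on $\Omega X$ is that of $FX$. Let $U$ be the comodule for which $FU$ is the regular module $B$; then $\delta_U\eta_B=\varpi'$. By \eqref{R1} and \eqref{eq:conj},
\[
\delta_{\Omega X}=c_{X,B}\,\tau_U\,(\eta_B\ot X)=c_{X,B}(\rho_X\ot B)(A\ot c_{B,X})(\varpi'\ot X).
\]
Insert the definition of $\varpi'$ and use $(\rho_X\ot B)\,c_{B,A\ot X}=c_{B,X}(B\ot\rho_X)$. This gives the stated coaction.
\end{proof}

\begin{remark}\label{rem:same}
This is the monoidal functor $\Omega$ of \cite[Theorem 3.20]{BLS15}. The coaction and $\Omega_2$ are given there by the same expressions. The action appears there as $(X\ot\omega)(c_{X,A}^{-1}\delta_X\ot S_B^{-2})\,c_{X,B}^{-1}$. By naturality of $c$, this equals
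\[
(X\ot\omega)\,c_{X,A\ot B}^{-1}\,(c_{A,B}^{-1}\ot X)(S_B^{-2}\ot\delta_X)=(\varpi\ot X)(B\ot\delta_X).
\]
\end{remark}

\section{Partial dualization}\label{sec:main}

\subsection{The construction}

A \emph{partial dualization datum} $\cA=(H\xrightarrow{\pi}A,B,\omega)$ consists of Hopf algebras $H,A,B$ in $\cC$, a Hopf algebra projection $\pi$ onto a Hopf subalgebra $A$ of $H$, and a non-degenerate Hopf pairing $\omega:A\ot B\to\unit$.

The definition of the partial dual in \cite{BLS15} starts from Radford's projection theorem \cite{R85,B97,AF00}: if $\cC$ has equalizers and $A\ot-$ preserves them, then the coinvariants of $\pi$ form a Hopf algebra $K$ in $\YD{A}(\cC)$, and $H\cong K\rtimes A$. We use nothing about $\cC$ except that this decomposition exists.

Since $\Omega$ is braided, $L:=\Omega(K)$ is a Hopf algebra in $\YD{B}(\cC)$, with
\[
\mu_L=\mu_K\,\Omega_2(K,K),\qquad \Delta_L=\Omega_2(K,K)^{-1}\Delta_K.
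\]

\begin{definition}
The \emph{partial dualization} of $H$ is the Hopf algebra $r_\cA(H):=L\rtimes B$ in $\cC$.
\end{definition}

By Remark \ref{rem:same}, this is the Hopf algebra defined in \cite{BLS15}.

\subsection{Equivalence of the Yetter-Drinfel'd categories}

\begin{theorem}[{\cite[Theorem 4.4]{BLS15}}]\label{thm:main}
For every partial dualization datum $\cA$, the functor $\Omega$ induces an equivalence of braided categories
\[
\YD{H}(\cC)\cong\YD{K}\bigl(\YD{A}(\cC)\bigr)\xrightarrow{\;\tilde\Omega\;}\YD{L}\bigl(\YD{B}(\cC)\bigr)\cong\YD{r_\cA(H)}(\cC).
\]
\end{theorem}

\begin{proof}
The outer isomorphisms are Theorem \ref{thm:boson} for $K\rtimes A$ and for $L\rtimes B$. For a Yetter-Drinfel'd module $(X,\rho,\delta)$ over $K$, put
\[
\tilde\Omega(X,\rho,\delta):=\bigl(\Omega X,\;\rho\,\Omega_2(K,X),\;\Omega_2(K,X)^{-1}\delta\bigr).
\]
The axioms, the tensor product and the braiding of Yetter-Drinfel'd modules are expressed by composition, tensor product and braiding of the ambient category. By Theorem \ref{thm:Omega}, $(\Omega,\Omega_2)$ and its inverse preserve these operations. Hence $\tilde\Omega$, with monoidal structure $\Omega_2$, is an isomorphism of braided categories.
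\end{proof}

\section{Example: a semi-direct product}\label{sec:example}

Let $\cC$ be the category of vector spaces over a field $\Bbbk$, and let $Q$ be a finite group. Take $A=\Bbbk[Q]$ and the function algebra $B=\Bbbk^Q$, with indicator functions $\chi_h$. Then $\omega(g\ot f)=f(g^{-1})$ is a Hopf pairing, with copairing $\sum_h\chi_h\ot h^{-1}$. The functor $F$ lets $f$ act on a vector of degree $g$ by the scalar $f(g^{-1})$.

For $X\in\YD{A}(\cC)$, $x\in X$, and a vector $u$ of degree $g$, we have
\[
\tau(u\ot x)=g.x\ot u,\qquad \sigma(x\ot u)=u\ot g.x.
\]
In the regular module $B$, the vector $\chi_h$ has degree $h^{-1}$. Evaluating $\sigma$ on the unit $\sum_h\chi_h$ gives
\[
\delta_{\Omega X}(x)=\sum_h\chi_h\ot h^{-1}.x.
\]
Moreover, $\Omega_2(x\ot y)=g.x\ot y$ for $y$ of degree $g$.

For $H=\Bbbk[N\rtimes Q]$, the Hopf algebra $K=\Bbbk[N]$ is concentrated in the neutral degree, so $\Omega_2(K,K)$ is the identity. Thus $L=\Bbbk[N]$, with trivial action and with coaction $n\mapsto\sum_h\chi_h\ot h^{-1}nh$. We recover the partial dualization $\Bbbk[N]\rtimes\Bbbk^Q$ of \cite[Section 5.1]{BLS15}.

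\end{document}
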